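# A short proof of absolutely continuous spectrum for random decaying potentials on the strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** González and Sadel proved that a Schrödinger operator on a strip with a random square-summable matrix potential almost surely has purely absolutely continuous spectrum inside the bands, apart from eigenvalues that can accumulate only at band edges. We give a short, self-contained proof under the same hypotheses. We bound the approximate spectral densities in terms of a quotient of two exterior powers of the transfer matrix. One second-moment estimate for products of independent matrices controls both numerator and denominator.

## 1. Introduction

Let $A$ be a Hermitian $l\times l$ matrix with eigenvalues $\alpha_1,\dots,\alpha_l$. Let $V_0,V_1,\dots$ be independent random Hermitian $l\times l$ matrices on a probability space $\Omega$, with

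$$
\sum_{n\ge0}\big(\|\mathbb E V_n\|+\mathbb E\|V_n\|^2\big)<\infty. \tag{1}
$$

On $\ell^2(\mathbb Z_+)\otimes\mathbb C^l$ define

$$
(Hu)_n=-u_{n-1}-u_{n+1}+(A+V_n)u_n,\qquad u_{-1}=0,
$$

and put

$$
\Sigma=\bigcup_j(\alpha_j-2,\alpha_j+2)\setminus\bigcup_j\{\alpha_j\pm2\},\qquad
\Sigma_0=\bigcap_j(\alpha_j-2,\alpha_j+2).
$$

**Theorem** (González–Sadel [GS, Theorem 1]). *Almost surely, for every compact $\mathcal C\subset\Sigma$ there is a finite set $\mathcal E\subset\mathcal C\setminus\Sigma_0$ of eigenvalues such that $H$ is purely absolutely continuous on $\mathcal C\setminus\mathcal E$.*

Weyl's theorem gives $\sigma_{\rm ess}(H)=\overline\Sigma$, so it follows that $\sigma_{\rm ac}(H)=\overline\Sigma$. As noted in [GS], the two-sided strip is also covered, by folding it into a half-strip of width $2l$.

### Previous results

For the scalar case see Delyon, Simon and Souillard [DSS], Kiselev, Last and Simon [KLS], and Last and Simon [LS]. On the strip, Froese, Hasler and Spitzer [FHS] treated bounded, centered, real symmetric potentials. They proved pure absolute continuity on $\Sigma_0$ and showed that $\sigma_{\rm ac}(H)=\overline\Sigma$. Sadel [S] recovered the result on $\Sigma_0$ from a general spectral averaging formula. Bermúdez-Cárdenas, Sadel and Taarabt [BST] recently extended that formula to matrix-valued measures in order to study multiplicity.

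The main difficulty is to exclude singular spectrum on $\Sigma\setminus\Sigma_0$, where the transfer matrices grow exponentially. To my knowledge, [GS] is the only previous proof that does this. It removes the growing directions by a Schur complement, which leads to two coupled nonlinear matrix recursions. It proves boundedness, convergence and fourth-moment estimates for these recursions. It then establishes a rank condition through finite-volume resolvents, patches together energy-dependent initial vectors, and applies the averaging formula of [S].

### What is new

The contribution of this paper is the proof, which rests on two simplifications.

1. **Exterior powers keep the problem linear.** If $h$ directions grow exponentially, the $h$-th and $(h+1)$-st exterior powers of the free transfer matrix grow at the same rate. This growth cancels in the formula "height = volume / base". No Schur complements, nonlinear recursions or energy-dependent initial vectors are needed.

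2. **One second-moment estimate suffices.** Lemma 2 gives the convergence of the denominator, its nontriviality, and the absence of singular mass. No fourth moments are estimated.

Beyond textbook facts, everything used is proved below.

Several ideas are borrowed. From [GS] I keep the truncation of the potential, and the idea of confining the exceptional energies to the zeros of an analytic function that is tested at a nonreal energy. Lemma 1 is a form of Carmona's formula [CL, S], and combining that formula with moment bounds is the method of [LS]. Martingale estimates related to Lemma 2 appear in [KLS, BL]. Exterior powers are classical in the theory of Lyapunov exponents [CL], and the limit $X$ below is an analogue of the Evans function [AGJ].

### Notation

We use the Euclidean norm $|\cdot|$ for vectors and the Hilbert–Schmidt norm $\|\cdot\|$ for matrices. The choice of norm does not affect (1).

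The exterior power $\Lambda^rM$ is the matrix of $r\times r$ minors of $M$, with $\Lambda^0M=1$. It maps $v_1\wedge\dots\wedge v_r$ to $Mv_1\wedge\dots\wedge Mv_r$ and is multiplicative in $M$. If $M$ is diagonal, so is $\Lambda^rM$, and its diagonal entries are the products of $r$ diagonal entries of $M$ in distinct positions. For linearly independent $v_1,\dots,v_r$,

$$
\operatorname{dist}\big(v,\operatorname{span}(v_1,\dots,v_r)\big)
=\frac{|v_1\wedge\dots\wedge v_r\wedge v|}{|v_1\wedge\dots\wedge v_r|}. \tag{2}
$$

## 2. Two lemmas

Define the invertible transfer matrices

$$
T_n(z)=\begin{pmatrix}A+V_n-z&-1\\1&0\end{pmatrix},\qquad
\Phi_n=T_{n-1}\cdots T_0.
$$

A solution of the recursion $u_{n+1}+u_{n-1}=(A+V_n-z)u_n$ satisfies $(u_n,u_{n-1})=\Phi_n(u_0,u_{-1})$. Let $D=\mathbb C^l\oplus0$ be the space of Dirichlet initial data.

For $a,b\in\mathbb C^l$ put $q(a,b)=\operatorname{Im}(b^*a)$. Since $A+V_n$ is Hermitian,

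$$
q\big(T_n(z)(a,b)\big)=q(a,b)-(\operatorname{Im}z)\,|a|^2. \tag{3}
$$

Hence on $\Phi_n(z)D$ we have $q=0$ if $z$ is real, and $q\le0$ if $\operatorname{Im}z>0$.

**Lemma 1.** *Let $(V_n)$ be any bounded sequence of Hermitian matrices. For a unit vector $x\in\mathbb C^l$, let $\mu_x$ be the spectral measure of $H$ at $f=\delta_0\otimes x$, and put*

$$
d_n(\lambda)=\operatorname{dist}\big(\Phi_n(\lambda)(0,x),\ \Phi_n(\lambda)D\big).
$$

*Then, for every open $O\subset\mathbb R$,*

$$
\mu_x(O)\le\frac1\pi\liminf_{n\to\infty}\int_O d_n(\lambda)^2\,d\lambda .
$$

*Proof.* Let $H_n$ be the restriction of $H$ to the sites $0,\dots,n-1$, with $-i$ added to the potential at site $n-1$. The equation $(H_n-z)u=f$ says that $u$ solves the recursion with $u_{-1}=x$ and $u_n=iu_{n-1}$. Summing (3) gives

$$
|u_{n-1}|^2+\operatorname{Im}z\sum_{k=0}^{n-1}|u_k|^2=\operatorname{Im}(x^*u_0). \tag{4}
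$$

If $x$ is replaced by $0$ and $\operatorname{Im}z\ge0$, this forces $u_{n-1}=u_n=0$, and so $u=0$. Thus $H_n-z$ is invertible for $\operatorname{Im}z\ge0$.

The rational function $F_n(z)=\langle f,(H_n-z)^{-1}f\rangle=x^*u_0$ therefore has no poles in the closed upper half-plane. It has nonnegative imaginary part there, and $F_n(z)\sim-1/z$ at infinity. So it is the Stieltjes transform of the probability measure $\pi^{-1}\operatorname{Im}F_n(\lambda)\,d\lambda$.

The $H_n$ are uniformly bounded operators, and $H_n^kf=H^kf$ for $k<n$. The Neumann series gives $F_n(z)\to\langle f,(H-z)^{-1}f\rangle$ for large $|z|$. By the continuity theorem for Stieltjes transforms, the measures converge weakly to $\mu_x$. It therefore suffices to show that $\operatorname{Im}F_n\le d_n^2$ on $\mathbb R$.

Let $z$ be real and put $y=u_{n-1}$. By (4), $\operatorname{Im}F_n=|y|^2$. The vector $(iy,y)=\Phi_n(u_0,x)$ differs from $\Phi_n(0,x)$ by an element of $\Phi_nD$, so its distance from $\Phi_nD$ is $d_n$. Expanding the squares gives

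$$
|(iy,y)-(a,b)|^2=|y|^2+|y+ia-b|^2-2q(a,b).
$$

Since $q=0$ on $\Phi_nD$, we get $d_n^2\ge|y|^2$. ∎

**Lemma 2.** *Let $L$ be a square matrix with $\|L^k\|\le\beta$ for all $k\ge0$. Let $W_k$ be independent random matrices with*

$$
\|\mathbb EW_k\|+\mathbb E\|W_k\|^2\le\varepsilon_k,\qquad
\tau_m:=\sum_{k\ge m}\varepsilon_k<\infty .
$$

*Put $M_{n,m}=(L+W_{n-1})\cdots(L+W_m)$, with $M_{m,m}=1$, and $M_n=M_{n,0}$. Then for all $n\ge m$,*

$$
\mathbb E\|M_{n,m}-L^{n-m}\|^2\le C\tau_m, \tag{5}
$$

$$
\mathbb E\|M_n-L^{n-m}M_m\|^2\le C\tau_m, \tag{6}
$$

*where $C$ depends only on $\beta$ and $\tau_0$.*

*Proof.* Fix $m$ and let $s_k=\mathbb E\|M_{k,m}\|^2$. Telescoping gives

$$
M_{n,m}-L^{n-m}
=\sum_{k=m}^{n-1}L^{n-1-k}(W_k-\mathbb EW_k)M_{k,m}
+\sum_{k=m}^{n-1}L^{n-1-k}(\mathbb EW_k)M_{k,m}.
$$

The terms of the first sum are martingale differences, so they are orthogonal in $L^2(\Omega)$. Applying Cauchy–Schwarz to the second sum, we obtain

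$$
\mathbb E\|M_{n,m}-L^{n-m}\|^2\le C_1\sum_{k=m}^{n-1}\varepsilon_ks_k,
\qquad C_1=2\beta^2(1+\tau_0). \tag{7}
$$

Thus $s_n\le2\beta^2+2C_1\sum_{k=m}^{n-1}\varepsilon_ks_k$, and the discrete Gronwall inequality gives $s_n\le2\beta^2e^{2C_1\tau_0}$. Substituting this into (7) proves (5).

For (6), write $M_n-L^{n-m}M_m=(M_{n,m}-L^{n-m})M_m$. The two factors are independent, and we have just bounded their second moments. ∎

## 3. Proof of the theorem

### Step 0. Reductions

We may assume that $\|V_n\|\le R$ for a deterministic $R$. Indeed, the matrices $V_n^R=V_n\mathbf 1_{\{\|V_n\|\le R\}}$ are independent and satisfy (1), because

$$
\|\mathbb EV_n^R\|\le\|\mathbb EV_n\|+R^{-1}\mathbb E\|V_n\|^2.
$$

Almost surely $\sum_n\|V_n\|^2<\infty$, so $(V_n)=(V_n^R)$ for some $R\in\mathbb N$. After a unitary conjugation we may also assume that $A$ is diagonal.

It suffices to prove a local statement.

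> **Claim.** Each $\lambda_0\in\Sigma$ is the center of a deterministic open interval $I\subset\Sigma$ with the following property. Almost surely, $H$ is purely absolutely continuous on $I\setminus Z$, where $Z\subset I$ has no accumulation point in $I$ and is empty if $I$ meets $\Sigma_0$.

To deduce the theorem, cover $\Sigma$ by the open middle halves of countably many such intervals, and intersect the corresponding events. Each middle half contains only finitely many points of its set $Z$, and any compact $\mathcal C\subset\Sigma$ is covered by finitely many of them. This gives a finite exceptional subset of $\mathcal C\setminus\Sigma_0$. Those of its points that are not eigenvalues carry no spectral measure and can be discarded.

### Step 1. The two exterior powers

Let $T(z)$ be the transfer matrix with $V_n=0$. It is a direct sum of $2\times2$ blocks with eigenvalues $\gamma_j^{\pm1}$, where

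$$
\gamma_j+\gamma_j^{-1}=\alpha_j-z.
$$

As $\lambda_0$ is not a band edge, the two eigenvalues of each block are distinct near $\lambda_0$. Thus $T(z)$ has holomorphic eigenvalues and a holomorphic eigenbasis there.

Order the indices so that $|\alpha_j-\lambda_0|>2$ exactly for $j\le h$, and take $|\gamma_j(\lambda_0)|>1$ for these $j$. Choose an open disc $U$ centered at $\lambda_0$ so small that $\overline U$ contains no band edge and, on $\overline U$, each of $|\gamma_1|,\dots,|\gamma_h|$ exceeds both $1$ and the moduli of the other $2l-h$ eigenvalues.

Put $I=U\cap\mathbb R$. On $I$, those other eigenvalues have modulus at most $1$. If $I$ meets $\Sigma_0$, then $h=0$.

Let $\rho=\gamma_1\cdots\gamma_h$, with $\rho=1$ if $h=0$, and define

$$
\begin{aligned}
L&=\rho^{-1}\Lambda^hT, & X_n&=\rho^{-n}\Lambda^h\Phi_n,\\
K&=\rho^{-1}\Lambda^{h+1}T, & Y_n&=\rho^{-n}\Lambda^{h+1}\Phi_n .
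\end{aligned}
$$

Let $P$ be the spectral projection of $T$ for $\gamma_1,\dots,\gamma_h$. Computing in the eigenbasis shows:

- On $\overline U$, the matrix $L$ has the simple eigenvalue $1$, and its other eigenvalues have modulus less than $1$. Hence $L^k\to\Pi:=\Lambda^hP$ uniformly on $\overline U$.
- On $I$, all eigenvalues of $K$ have modulus at most $1$.

The eigenbasis matrix and its inverse are bounded on $\overline U$. So there is a $\beta$ such that, for all $k\ge0$, we have $\|L^k\|\le\beta$ on $U$ and $\|K^k\|\le\beta$ on $I$.

For $r=h$ or $h+1$, consider the independent matrices $W_k=\rho^{-1}(\Lambda^rT_k-\Lambda^rT)$. Their entries are polynomials in the entries of $V_k$, without constant term and with coefficients bounded on $U$. As $\|V_k\|\le R$, the matrix $W_k$ is a linear function of $V_k$ plus $O(\|V_k\|^2)$. Consequently

$$
\|\mathbb EW_k\|+\mathbb E\|W_k\|^2\le\varepsilon_k:=C_0\big(\|\mathbb EV_k\|+\mathbb E\|V_k\|^2\big),
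$$

with $C_0$ independent of $k$ and $z\in U$.

Thus Lemma 2 applies to $(X_n,L)$ uniformly on $U$, and to $(Y_n,K)$ uniformly on $I$. By (1), $\tau_m\to0$. If $h=0$, then $X_n=1$; in that case put $X=1$ and go to Step 4.

### Step 2. The denominator has a holomorphic limit

By (6) and the uniform convergence $L^k\to\Pi$,

$$
\limsup_{n\to\infty}\|X_n-\Pi X_m\|_{L^2(\Omega\times U)}^2\le C\tau_m\operatorname{area}(U)
$$

for every $m$. Hence $(X_n)$ is Cauchy in $L^2(\Omega\times U)$.

Choose a deterministic subsequence $\mathcal N$ along which the successive differences have summable norms. Almost surely, $X_n$ converges in $L^2(U)$ along $\mathcal N$. Each $X_n$ is holomorphic, so by the mean value property the convergence is locally uniform on $U$. The limit $X(z)$ is holomorphic.

### Step 3. The limit is nontrivial on Dirichlet data

Fix $z_0\in U$ with $\operatorname{Im}z_0>0$. In this step all matrices are evaluated at $z_0$. We show that, almost surely, $X$ does not vanish identically on $\Lambda^hD$.

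As $z_0$ is not real, no $\gamma_j$ has modulus $1$. The eigenvectors of $T$ with eigenvalues inside the unit circle therefore span an $l$-dimensional space $S\subset\ker P$. For $0\ne v\in S$ we have $T^nv=:(u_n,u_{n-1})\to0$. Summing (3), with $V_n=0$, gives

$$
q(v)=\operatorname{Im}z_0\sum_{n\ge0}|u_n|^2>0.
$$

Let $\mathcal G$ be the set of $l$-dimensional subspaces of $\mathbb C^{2l}$ on which $q\le0$. It is a closed, hence compact, subset of the Grassmannian. Every $G\in\mathcal G$ meets $S$ trivially, so $G\oplus S=\mathbb C^{2l}$. Thus $PG=\operatorname{ran}P$ has dimension $h$, and $\Pi=\Lambda^hP$ is nonzero on $\Lambda^hG$. By compactness,

$$
c:=\min_{G\in\mathcal G}\big\|\Pi|_{\Lambda^hG}\big\|>0 .
$$

Suppose that $X$ vanishes on $\Lambda^hD$. Then, for every $m$, the matrix $XX_m^{-1}$ vanishes on $\Lambda^h(\Phi_mD)$. Since $\Phi_mD\in\mathcal G$ by (3), it follows that $\|XX_m^{-1}-\Pi\|\ge c$.

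On the other hand, Fatou's lemma and (5) give

$$
\mathbb E\|XX_m^{-1}-\Pi\|^2
\le\liminf_{n\in\mathcal N}\mathbb E\|X_nX_m^{-1}-L^{n-m}\|^2\le C\tau_m .
$$

The probability that $X$ vanishes on $\Lambda^hD$ is therefore at most $C\tau_m/c^2$ for every $m$. So it is zero.

### Step 4. Absolute continuity

Put

$$
r_m=\liminf_{n\in\mathcal N}\int_I\|Y_n-K^{n-m}Y_m\|^2\,d\lambda .
$$

By Fatou's lemma and (6), $\mathbb Er_m\le C|I|\tau_m$. Hence $\inf_mr_m=0$ almost surely. Fix a realization for which this and the conclusions of Steps 2 and 3 hold. The rest of the argument is deterministic.

By Step 3, there are orthonormal $w_1,\dots,w_h\in D$ such that, with $w=w_1\wedge\dots\wedge w_h$, the holomorphic function $X(z)w$ is not identically zero on $U$. Thus

$$
Z=\{\lambda\in I:X(\lambda)w=0\}
$$

has no accumulation point in $I$. If $h=0$, then $w=1$ and $Z$ is empty.

Let $J$ be an open interval with $\overline J\subset I\setminus Z$. By locally uniform convergence, there is a $\kappa>0$ such that $|X_nw|\ge\kappa$ on $J$ for all large $n\in\mathcal N$. For such $n$ and any unit vector $x\in\mathbb C^l$, formula (2) gives, on $J$,

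$$
d_n\le\operatorname{dist}\big(\Phi_n(0,x),\operatorname{span}(\Phi_nw_1,\dots,\Phi_nw_h)\big)
=\frac{|Y_n(w\wedge(0,x))|}{|X_nw|}
\le\frac{\|Y_n\|}{\kappa}.
$$

The factors $\rho^n$ have cancelled in the quotient. Moreover,

$$
\|Y_n\|^2\le2\beta^2\|Y_m\|^2+2\|Y_n-K^{n-m}Y_m\|^2 .
$$

Lemma 1 now shows that, for every open $O\subset J$ and every $m$,

$$
\mu_x(O)\le\frac{2}{\pi\kappa^2}\Big(\beta^2\int_O\|Y_m\|^2\,d\lambda+r_m\Big). \tag{8}
$$

Let $B\subset J$ be a Borel set of Lebesgue measure zero. For fixed $m$, the function $Y_m$ is bounded on $I$. Applying (8) to open sets $O\supset B$ of arbitrarily small measure gives $\mu_x(B)\le2r_m/(\pi\kappa^2)$. Taking the infimum over $m$ yields $\mu_x(B)=0$.

Countably many intervals $J$ cover $I\setminus Z$, so every $\mu_x$ is absolutely continuous on $I\setminus Z$. Finally, $H^k(\delta_0\otimes x)$ equals $(-1)^kx$ at site $k$ and vanishes beyond it. These vectors span all finitely supported sequences, so $\delta_0\otimes\mathbb C^l$ is cyclic for $H$. Hence $H$ is purely absolutely continuous on $I\setminus Z$. This proves the Claim and the theorem. ∎
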